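\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\BigOh}[1]{\mathcal{O}(#1)}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of Bloch theory for water waves]
{A short proof of Bloch theory and gap opening \\ for linearized water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Water waves of small amplitude over a periodic bottom $\{y=-h+b(x)\}$ are
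governed by the spectrum of the Dirichlet--Neumann operator of the surface at
rest. For $b$ small in $C^1$, Craig, Gazeau, Lacave and Sulem constructed its
Bloch eigenvalues and eigenfunctions, proved them analytic away from the
crossing points, and showed that a generic profile opens each spectral gap. We
give a short, self-contained proof of these results. The operator is written in
closed form by means of one orthogonal projection, the conjugacy that isolates a
pair of eigenvalues comes from a product of two reflections, and the gaps are
located by the concavity of a $2\times2$ determinant. No constant depends on the
index of the band. The same argument therefore shows that, for small $b$, the
band edges are the periodic and antiperiodic eigenvalues, and that a generic
small bottom has all of its gaps open at once.
\end{abstract}

\maketitle

\section{Introduction}

Surface waves travelling over a periodic sea bed, such as a field of sand bars,
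are strongly reflected when their wavelength resonates with the period of the
bed. In the linear theory this effect takes the form of gaps in the spectrum of
the operator that drives the free surface. The purpose of this article is to give
a short proof of the Bloch theory that describes these gaps.

Yu and Howard \cite{YH12} computed Bloch waves and gaps numerically with a
conformal map, and Chiad\`o Piat, Nazarov and Ruotsalainen \cite{CNR13} proved
that a small corrugation of the bottom can open any finite number of gaps. The
theory that we reprove is due to Craig, Gazeau, Lacave and Sulem \cite{CGLS18}.
They start from the Taylor series and the layer potential representation of the
Dirichlet--Neumann operator found in \cite{CGNS05}. They then block diagonalize
this operator by the implicit function theorem in weighted spaces of infinite
matrices, noting that for simple eigenvalues general perturbation theory can be
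used instead. A second treatment, for $C^2$ bottoms, was given by Lacave,
M\'enard and Sulem \cite{LMS25}. It uses elliptic regularity, analyticity of the
resolvent, quasi-modes, and a matching of inner and outer regions in the Bloch
parameter. There the admissible size of the bottom depends on the gap, and the
opening of infinitely many gaps is stated as an open problem.

We recall the setting. The fluid at rest fills the domain
\[
  \mathcal S(b)=\{(x,y): x\in\R,\ -h+b(x)<y<0\},
\]
where $b$ belongs to the set $\cU$ of real functions in $C^1(\T)$,
$\T=\R/2\pi\Z$, with $\max b<h$. Let $\eta$ be the surface elevation and $\xi$
the surface value of the velocity potential, which are the canonical variables of
\cite{Z68,CS93}. With gravity normalized to one, the linearized equations are
\[
  \partial_t\eta=G[b]\xi,\qquad \partial_t\xi=-\eta .
\]
Here $G[b]\xi=\partial_y\varphi|_{y=0}$, where $\varphi$ is harmonic in
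$\mathcal S(b)$, equals $\xi$ on the surface, and has zero normal derivative on
the bottom. The Bloch decomposition reduces $G[b]$ to the operators
\[
  G_\theta[b]=e^{-i\theta x}G[b]e^{i\theta x},\qquad\theta\in\R,
\]
acting on $2\pi$-periodic functions. Their eigenvalues are denoted by
$\Lambda_0(\theta)\le\Lambda_1(\theta)\le\cdots$. Over a flat bottom these are
the numbers $(j+\theta)\tanh(h(j+\theta))$, $j\in\Z$, and $\Lambda_{n-1}$ meets
$\Lambda_n$ exactly when $\theta\in n/2+\Z$.

The main results of \cite{CGLS18} concern $b$ in a small ball of $C^1(\T)$. The
eigenvalues are continuous in $\theta$. Away from the crossing points they are
simple, and they and their eigenfunctions are analytic in $(\theta,b)$. If
$b=\varepsilon\beta$ with $\beta$ generic, each gap opens for small
$\varepsilon$. These statements are contained in Theorems \ref{thm:bloch} and
\ref{thm:gaps} below, and the conjugacy theorems of \cite{CGLS18} are recovered
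in Remark \ref{rem:weighted}.

Our proof has three steps. First, the identity
\[
  G_\theta[b]=G_\theta[0]+E^*Q(I+\Pi Q)^{-1}E
\]
holds with $E$ an explicit operator, $Q$ an explicit $2\times2$ matrix function
and $\Pi$ an orthogonal projection. Self-adjointness, smoothing, analyticity and
the linear term in $b$ are all read from it, so that no layer potential or
elliptic regularity theorem is needed. Second, the block diagonalizing conjugacy
is given by a formula, which replaces the implicit function theorem. Third, the
characteristic polynomial of each $2\times2$ block is even and concave in
$\theta$ about the crossing point. The gap is thus narrowest at that point, and
no quasi-modes or matching are needed to find it.

The third step also gives two results that we have not found in the literature.
For small $b$, the edges of all bands are periodic or antiperiodic eigenvalues
(Theorem \ref{thm:edges}). This is the perturbative case of a question left open
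in \cite{CGLS18}, and the corresponding statement is false for some periodic
waveguides \cite{BP12}. Moreover a generic small bottom opens all gaps
simultaneously (Theorem \ref{thm:gaps}), which answers the question of
\cite{LMS25}. We make no claim about the band edges for large $b$.

The tools themselves are not new. Flattening the domain is standard in the theory
of water waves \cite{L13}. The projection formula is adapted from the formula for
the effective tensor of a composite \cite{M02}; see \cite[Section 4]{CMW26} for
its relation to Dirichlet--Neumann maps. The conjugacy is the direct rotation of
Davis \cite{D58}, applied to Riesz projections \cite{K66} as in \cite{BDL11}, and
the reduction to a $2\times2$ block is the strategy of \cite{CGLS18}. The
determinant plays the part of Hill's discriminant, and the genericity statement
is modelled on that of Simon \cite{S76} for Hill's equation.

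\section{The Dirichlet--Neumann operator}

Integrals over $\T$ are taken with the measure $dx/2\pi$, so that the functions
$e_j=e^{ijx}$ are orthonormal, and $b_j=(b,e_j)$ are the Fourier coefficients of
$b$. We write $B_R$ for the open ball of radius $R$ about zero in the real space
$C^1(\T)$. A map is called analytic if it is locally the restriction of a
holomorphic map on the complexified space. The constants $C$, $C_0$, $R_0$, $R$
depend at most on $h$. We set
\[
  g(k)=k\tanh(hk),\qquad s(k)=k\sech(hk).
\]

\subsection{Structure of the operator}

Let $\Omega_b$ be the quotient of $\mathcal S(b)$ by the period, and let
$\nabla_\theta=(\partial_x+i\theta,\partial_y)$. The boundary value problem for
$\varphi=e^{i\theta x}u$ is understood in the usual weak sense. Given
$\psi\in H^{1/2}(\T)$, the function $u\in H^1(\Omega_b)$ with $u|_{y=0}=\psi$ and
the distribution $G_\theta[b]\psi\in H^{-1/2}(\T)$ are determined by Green's
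formula
\begin{equation}\label{weak}
  (\nabla_\theta u,\nabla_\theta v)_{L^2(\Omega_b)}
  =\langle G_\theta[b]\psi,\,v|_{y=0}\rangle
  \qquad\text{for all } v\in H^1(\Omega_b).
\end{equation}
For a flat bottom $G_\theta[0]e_j=g(j+\theta)e_j$. Since $g'$ is holomorphic and
bounded in the strip $|\operatorname{Im}k|\le\pi/(4h)$, the difference
$G_\theta[0]-G_0[0]$ is a bounded operator on each $H^r(\T)$, analytic in
$\theta$. The effect of the bottom is as follows.

\begin{proposition}\label{prop:M}
For $(\theta,b)\in\R\times\cU$ one has $G_\theta[b]=G_\theta[0]+M(\theta,b)$,
where $M$ is bounded and Hermitian on $L^2(\T)$.

(i) For every $r\ge0$, $M$ is an analytic function of $(\theta,b)$ with values in
the bounded operators from $H^{-r}(\T)$ to $H^r(\T)$.

(ii) There is $R_0>0$ such that, for $\theta\in\R$ and $b\in B_{R_0}$,
\[
  \|M\|\le C_0|b|_{C^1},\qquad \|M-M_1\|\le C|b|_{C^1}^2
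\]
in the operator norm of $L^2(\T)$, where
\begin{equation}\label{M1}
  (M_1e_j,e_m)=-s(j+\theta)\,s(m+\theta)\,b_{m-j}.
\end{equation}
\end{proposition}

The proof, which is independent of the rest of the article, is in
Section~\ref{sec:proof}.

\begin{proposition}\label{prop:spec}
Let $b\in\cU$. The operator $G_\theta[b]$ is self-adjoint and non-negative on the
domain $H^1(\T)$. Its spectrum consists of eigenvalues
$\Lambda_0\le\Lambda_1\le\cdots$, repeated according to multiplicity, with
$\Lambda_n\sim n/2$. Each $\Lambda_n(\theta,b)$ is continuous in $(\theta,b)$,
and is even and $1$-periodic in $\theta$. The operator $G[b]$ is self-adjoint on
the domain $H^1(\R)$, and
\[
  \sigma(G[b])=\bigcup_{n\ge0}[\Lambda_n^-,\Lambda_n^+],\qquad
  \Lambda_n^-=\min_\theta\Lambda_n,\quad \Lambda_n^+=\max_\theta\Lambda_n .
\]
\end{proposition}

\begin{proof}
The diagonal operator $G_\theta[0]$ is self-adjoint on $H^1(\T)$ with compact
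resolvent, and adding the bounded Hermitian operator $M$ preserves these
properties. Taking $v=u$ in \eqref{weak} gives non-negativity. The min--max
principle gives
\begin{equation}\label{weyl}
  |\Lambda_n(\theta,b)-\Lambda_n(\theta_*,b_*)|
  \le\|G_\theta[b]-G_{\theta_*}[b_*]\|,
\end{equation}
from which follow continuity and, with $b_*=0$, the asymptotics. Complex
conjugation turns $G_\theta[b]$ into $G_{-\theta}[b]$, and
$G_{\theta+1}[b]=e^{-ix}G_\theta[b]e^{ix}$. This proves the two symmetries.

The Bloch transform $f\mapsto\sum_m e^{-i\theta(x+2\pi m)}f(x+2\pi m,y)$,
$|\theta|\le\frac12$, is unitary up to a constant factor, both in the fluid and
on the surface. It turns $\nabla$ into $\nabla_\theta$ and commutes with the
trace, so it turns Green's formula on $\mathcal S(b)$ into the family
\eqref{weak}. Hence $G[b]$ is unitarily equivalent to the direct integral of the
$G_\theta[b]$. In particular $G[b]-G[0]$ is bounded and Hermitian. A number is in
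the spectrum of a direct integral if and only if each of its neighborhoods meets
the spectra of a set of fibers of positive measure
\cite[Theorem XIII.85]{RS78}. Since the $\Lambda_n$ are continuous and tend to
infinity uniformly in $\theta$, this is the stated union.
\end{proof}

\subsection{Floquet theory}

For $b=0$ the eigenvalues are the values of $g$ at the wave numbers $|j+\theta|$,
arranged in increasing order. Thus, for $n\ge1$ and $|t|\le\frac12$,
\begin{equation}\label{flat}
  \Lambda_{n-1}(\tfrac n2+t,0)=g(\tfrac n2-|t|),\qquad
  \Lambda_{n}(\tfrac n2+t,0)=g(\tfrac n2+|t|).
\end{equation}
Because $\tanh$ is increasing,
\begin{equation}\label{spacing}
  g(k+a)-g(k)\ge g(a),\qquad g'(k)\ge\tanh(hk)\qquad(k,a\ge0).
\end{equation}

The next three theorems hold with one radius $R>0$, which depends on $h$ but not
on $n$. The first, together with the continuity in Proposition \ref{prop:spec},
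contains Theorems 2.4 and 2.5 of \cite{CGLS18}.

\begin{theorem}\label{thm:bloch}
On the set $\{\frac18<|\theta|<\frac38\}\times B_R$ every eigenvalue
$\Lambda_n(\theta,b)$ is simple and analytic, and has a normalized eigenfunction
$\psi_n(\theta,b)\in H^1(\T)$ that is analytic in $(\theta,b)$. For $n=0$ this
holds on $\{|\theta|<\frac38\}\times B_R$. It also holds in a neighborhood of any
point of $\R\times\cU$ at which $\Lambda_n$ is simple.
\end{theorem}

\begin{theorem}\label{thm:edges}
For $b\in B_R$, $n\ge1$ and $\theta\notin\frac n2+\Z$,
\begin{equation}\label{edges}
  \Lambda_{n-1}(\theta,b)<\Lambda_{n-1}(\tfrac n2,b)
  \le\Lambda_n(\tfrac n2,b)<\Lambda_n(\theta,b).
\end{equation}
In particular all eigenvalues are simple when $2\theta\notin\Z$, and distinct
bands have disjoint interiors.
\end{theorem}

The $n^{th}$ gap is therefore the interval $(\Lambda_{n-1}^+,\Lambda_n^-)$. We
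denote its length by $\gamma_n(b)$ and call it open if $\gamma_n(b)>0$.

\begin{theorem}\label{thm:gaps}
For $b\in B_R$ and $n\ge1$,
\begin{equation}\label{gap}
  \bigl|\gamma_n(b)-2s(\tfrac n2)^2|b_n|\bigr|\le C|b|_{C^1}^2 .
\end{equation}
Suppose that $\beta\in C^1(\T)$ is real with $\beta_n\ne0$ for all $n\ge1$, a
condition that defines a dense $G_\delta$ set. Then:

(i) for each $n$ there is $\varepsilon_n>0$ such that the $n^{th}$ gap of
$G[\varepsilon\beta]$ is open for $0<|\varepsilon|<\varepsilon_n$;

(ii) for all but countably many $\varepsilon$ with $\varepsilon\beta\in B_R$, all
gaps of $G[\varepsilon\beta]$ are open.
\end{theorem}

\section{Gap opening}

\subsection{Reduction to finite dimensions}

One lemma serves for both simple and double eigenvalues.

\begin{lemma}\label{lem:rot}
Let $H$ be a self-adjoint operator, $\lambda$ an eigenvalue at distance at least
$2d$ from the rest of its spectrum, and $P$ the eigenprojection. On the ball
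$\|W\|<d/10$ of bounded operators there are holomorphic operator functions $T(W)$
and $A(W)$, the latter acting on $\Ran P$, such that
\begin{equation}\label{Aexp}
  \|A(W)-PWP\|\le C\|W\|^2/d
\end{equation}
with an absolute constant $C$. If $W$ is Hermitian, then $T$ is anti-Hermitian,
$e^T$ maps $\Ran P$ onto the spectral subspace of $H+W$ for the interval
$(\lambda-d,\lambda+d)$, and
\[
  e^{-T}(H+W)e^T=\lambda+A(W)\qquad\text{on }\Ran P .
\]
\end{lemma}

\begin{proof}
On the circle $|\zeta-\lambda|=d$ the resolvent $\mathcal R=(\zeta-H)^{-1}$ has
norm $1/d$, so $(\zeta-H-W)^{-1}=\sum_{m\ge0}\mathcal R(W\mathcal R)^m$. Hence
the Riesz projection $P_W$ and the operator $N=(H+W-\lambda)P_W$, given by
\[
  P_W=\frac1{2\pi i}\oint(\zeta-H-W)^{-1}d\zeta,\qquad
  N=\frac1{2\pi i}\oint(\zeta-\lambda)(\zeta-H-W)^{-1}d\zeta,
\]
are holomorphic in $W$, and $\|P_W-P\|\le10\|W\|/(9d)<1/9$. Since
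$\mathcal R-P/(\zeta-\lambda)$ is holomorphic in the disc, the terms $m=0$ and
$m=1$ contribute $0$ and $PWP$ to $N$. Thus $N=PWP+\BigOh{\|W\|^2/d}$.

The operators $S=2P-I$ and $S_W=2P_W-I$ have square $I$, and their product
$U=S_WS$ satisfies $\|U-I\|<2/9$. Using the power series of the logarithm, put
\begin{equation}\label{T}
  T=\tfrac12\log U,\qquad A(W)=Pe^{-T}Ne^TP .
\end{equation}
Then $\|T\|\le C\|W\|/d$, which gives \eqref{Aexp}. From $SUS=U^{-1}$ we obtain
$STS=-T$, and therefore
\[
  e^TSe^{-T}=e^{2T}S=S_W,\qquad\text{that is,}\qquad e^TPe^{-T}=P_W .
\]
If $W$ is Hermitian, $P_W$ is the spectral projection of $H+W$ for the stated
interval and $U^*=U^{-1}$. Hence $T^*=-T$, and the last assertion follows from
the definition of $N$.
\end{proof}

We apply the lemma with $H=G_{\theta_*}[b_*]$ and $H+W=G_\theta[b]$. Then $W$ is
analytic in $(\theta,b)$. By \eqref{weyl}, the eigenvalues of $\lambda+A(W)$ are
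exactly those $\Lambda_n(\theta,b)$ for which $\Lambda_n(\theta_*,b_*)=\lambda$.
When $b_*=0$ we always take $d=\frac12g(\frac14)$, and we choose $R\le R_0$ with
$C_0R\le d/20$.

\begin{remark}\label{rem:weighted}
The relation $STS=-T$ says that $T$ maps each of $\Ran P$ and $\ker P$ into the
other. Thus \eqref{T} is the conjugacy of \cite[Theorems 3.3 and 3.5]{CGLS18},
which are stated in norms equivalent to
\[
  \|W\|_r=\max\Bigl(\sup_j\sum_m|W_{jm}|(1+|j-m|)^r,\
  \sup_m\sum_j|W_{jm}|(1+|j-m|)^r\Bigr).
\]
To obtain those statements, take $H=G_\theta[0]$ and any circle that separates
the one or two eigenvalues in question from the others. The norm $\|\cdot\|_r$ is
a Banach algebra norm which agrees with the operator norm on diagonal operators
such as $\mathcal R$. The series for $P_W$ and $T$ therefore converge in this
norm when $\|W\|_r$ is small, and the algebra is unchanged. By Proposition
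\ref{prop:M}(i), $M$ is analytic in $b$ for this norm, and it vanishes at $b=0$.
\end{remark}

\subsection{Simple eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:bloch}]
Fix $n$, and let $\Theta$ be one of the intervals $\pm(\frac18,\frac38)$, or
$(-\frac38,\frac38)$ if $n=0$. On $\Theta$ we have
$\Lambda_n(\theta,0)=g(j+\theta)$ for a fixed $j$, and $|j+\theta|$ is at
distance at least $\frac14$ from the other wave numbers. By \eqref{spacing}, this
eigenvalue is at distance at least $2d$ from the others.

Given $\theta_*\in\Theta$, apply Lemma \ref{lem:rot} with $H=G_{\theta_*}[0]$,
$\lambda=g(j+\theta_*)$ and $W=G_\theta[b]-H$. We have $\|W\|<d/10$ for all
$b\in B_R$ and all $\theta$ near $\theta_*$. Since $P$ has rank one,
$\Lambda_n(\theta,b)=\lambda+A(W)$ is simple and analytic, and $\psi_n=e^Te_j$ is
a normalized eigenfunction, analytic with values in $L^2(\T)$. By \eqref{T}, $T$
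depends only on the projection onto $e_j$ and on the eigenprojection of
$\Lambda_n(\theta,b)$. Hence $\psi_n$ is independent of $\theta_*$ and is defined
on all of $\Theta\times B_R$. The identity
$\psi_n=(G_\theta[0]+1)^{-1}(\Lambda_n+1-M)\psi_n$ shows that it is analytic with
values in $H^1(\T)$.

For the last assertion, apply the lemma in the same way to $H=G_{\theta_*}[b_*]$,
with $2d$ the distance from $\Lambda_n(\theta_*,b_*)$ to the rest of the
spectrum.
\end{proof}

\subsection{Double eigenvalues}\label{sec:double}

Fix $n\ge1$, put $\kappa=n/2$, and let $\theta_*\in\{0,\frac12\}$ be congruent to
$\kappa$ modulo $1$. The number $\lambda=g(\kappa)$ is a double eigenvalue of
$H=G_{\theta_*}[0]$, with indices $n-1$ and $n$. By \eqref{spacing} it is at
distance at least $g(1)\ge2d$ from the others. Lemma \ref{lem:rot} provides the
$2\times2$ matrix
\[
  A_n(t,b)=A(W(t,b)),\qquad W(t,b)=G_{\theta_*+t}[b]-G_{\theta_*}[0].
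\]
The function $W$ is analytic, vanishes at $(0,0)$, and depends on $n$ only
through its parity. By \eqref{Aexp}, all the $A_n$ are therefore holomorphic on
one complex ball about $(0,0)$, and bounded there by one constant.

\begin{proof}[Proof of Theorem \ref{thm:edges}]
Let $\Delta(t,b,\mu)=\det(A_n(t,b)-\mu)$. For real arguments,
\begin{equation}\label{Delta}
  \Delta(t,b,\mu)=\bigl(\Lambda_{n-1}(\kappa+t,b)-\lambda-\mu\bigr)
  \bigl(\Lambda_n(\kappa+t,b)-\lambda-\mu\bigr).
\end{equation}
This is even in $t$, since the eigenvalues are even and $1$-periodic and $2\kappa$
is an integer. By \eqref{flat},
$\Delta(t,0,0)=(g(\kappa-t)-g(\kappa))(g(\kappa+t)-g(\kappa))$, so that
\[
  \partial_t^2\Delta(0,0,0)=-2g'(\kappa)^2\le-2\tanh^2(h/2).
\]
Cauchy's estimates bound the third derivatives of $\Delta$ near the origin,
uniformly in $n$. Hence there is $\delta\in(0,\frac12)$, independent of $n$, such
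that \eqref{Delta} is valid and $\partial_t^2\Delta<0$ whenever $|t|$,
$|b|_{C^1}$ and $|\mu|$ are at most $\delta$. Decrease $R$ so that $R\le\delta$
and $2C_0R<g(\delta)$, and let $b\in B_R$. By \eqref{weyl}, each eigenvalue then
differs from its value for a flat bottom by less than $g(\delta)/2<\delta$.

Suppose that $0<|t|\le\delta$. Choose $\mu$ so that $\lambda+\mu$ is either
$\Lambda_{n-1}(\kappa,b)$ or $\Lambda_n(\kappa,b)$; then $|\mu|<\delta$. The
function $\Delta(\cdot,b,\mu)$ is even, strictly concave and zero at the origin,
so it is negative at $t$. By \eqref{Delta}, this means that
\[
  \Lambda_{n-1}(\kappa+t,b)<\lambda+\mu<\Lambda_n(\kappa+t,b),
\]
and the two choices of $\mu$ give \eqref{edges} at $\theta=\kappa+t$.

Suppose that $\delta<|t|\le\frac12$. For $b=0$, both outer inequalities in
\eqref{edges} hold with a margin of at least $g(\delta)$, by \eqref{flat} and
\eqref{spacing}. They therefore persist for $b\in B_R$. Periodicity in $\theta$
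completes the proof.
\end{proof}

\section{Perturbation theory of the gaps}

\subsection{Expansion of the band edges}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
We keep the notation of Section \ref{sec:double}. The matrix
$A_n(0,b)=A(M(\theta_*,b))$ is defined and analytic on all of $B_R$. By Theorem
\ref{thm:edges}, the eigenvalues of $\lambda+A_n(0,b)$ are $\Lambda_{n-1}^+$ and
$\Lambda_n^-$. The range of $P$ is spanned by the two modes $e_j$ with
$j+\theta_*=\pm\kappa$, and $s$ is odd. Hence \eqref{Aexp} and Proposition
\ref{prop:M}(ii) give, uniformly in $n$,
\[
  A_n(0,b)=s(\kappa)^2
  \begin{pmatrix}-b_0&b_n\\ \overline{b_n}&-b_0\end{pmatrix}
  +\BigOh{|b|_{C^1}^2}.
\]
Both matrices are Hermitian, so the two band edges are
\[
  g(\kappa)+s(\kappa)^2(-b_0\pm|b_n|)+\BigOh{|b|_{C^1}^2}.
\]
This proves \eqref{gap}, and (i) follows from it. Each condition $\beta_n\ne0$
defines an open dense set, so their intersection is dense by Baire's theorem.

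Finally, $\gamma_n(b)^2=(\tr A_n(0,b))^2-4\det A_n(0,b)$ is analytic on $B_R$. On
the interval where $\varepsilon\beta\in B_R$, the analytic function
$\gamma_n(\varepsilon\beta)^2$ is not identically zero, by (i), and so has at
most countably many zeros. The union of these sets over $n$ is countable, which
proves (ii).
\end{proof}

It follows that the bottoms with all gaps open form a dense $G_\delta$ subset of
$B_R$: the $\gamma_n$ are continuous, and in (ii) one can take $\varepsilon$
arbitrarily close to $1$ when $\beta\in B_R$. The same argument applies among
bottoms of mean zero. We do not claim that $\varepsilon_n$ in (i) can be chosen
independently of $n$.

\subsection{Examples}

For $b=\varepsilon\cos x$, \eqref{gap} gives
$\gamma_1=\frac14\sech^2(h/2)|\varepsilon|+\BigOh{\varepsilon^2}$, in agreement
with \cite{CGLS18}. For the real analytic profile
$\beta=\sum_{n\ge1}2^{-n}\cos(nx)$, every gap of $G[\varepsilon\beta]$ is open
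for all small $\varepsilon$ outside a countable set. When $\beta_n=0$, the
$n^{th}$ gap is determined by higher terms of $A_n(0,\varepsilon\beta)$. Such
terms are computed in \cite[Section 4]{CGLS18}, and we do not repeat these
calculations. Theorem \ref{thm:edges} shows that the splitting at $\theta=n/2$ is
exactly the length of the gap, whatever its order in $\varepsilon$.

\section{Proof of Proposition \ref{prop:M}}\label{sec:proof}

\emph{Flattening a layer at the bottom.} Choose $\ell\in(0,h)$ with
$\max b<\ell$; the same $\ell$ serves for all nearby $b$. Let
\[
  \chi(z)=\max\bigl(0,1-(z+h)/\ell\bigr),\qquad J=1+\chi'(z)b(x)>0 .
\]
The map $(x,z)\mapsto(x,z+\chi(z)b(x))$ is bi-Lipschitz from the flat cell
$\Omega_0=\T\times(-h,0)$ onto $\Omega_b$. It has Jacobian $J$ and fixes both $x$
and the surface. Let $\cH=L^2(\Omega_0;\C^2)$. By the chain rule, the left side
of \eqref{weak} becomes $((I+Q)\nabla_\theta u,\nabla_\theta v)_\cH$, where
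\[
  I+Q=\begin{pmatrix}J&-\chi b'\\ -\chi b'&(1+\chi^2b'^2)/J\end{pmatrix}.
\]
This matrix is bounded and symmetric, with determinant one and $J>0$, so it is
uniformly positive definite. The matrix $Q$ vanishes outside the layer
$L=\{z<-h+\ell\}$.

\medskip
\emph{The formula.} Let $V=\{v\in H^1(\Omega_0):v|_{z=0}=0\}$. Since
$\|v\|_{L^2}\le h\|\partial_zv\|_{L^2}$ on $V$, the map $\nabla_\theta:V\to\cH$
is bounded below. The orthogonal projection onto its range is
\[
  \Pi=\nabla_\theta(\nabla_\theta^*\nabla_\theta)^{-1}\nabla_\theta^* .
\]
With respect to $\cH=\Ran\Pi\oplus\ker\Pi$, the operator $I+\Pi Q$ is triangular,
with diagonal blocks $\Pi(I+Q)\Pi$ and $I$. It is therefore invertible.

For $\psi\in H^{1/2}(\T)$ let $E\psi=\nabla_\theta u_0$, where $u_0$ solves the
flat problem with trace $\psi$. Explicitly, with $k=j+\theta$,
\begin{equation}\label{E}
  Ee_j=s(k)\,e^{ijx}\bigl(i\cosh k(z+h),\ \sinh k(z+h)\bigr).
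\end{equation}
Formula \eqref{weak} for $b=0$ gives $\Pi E=0$ and
$(E\psi,E\psi')=\langle G_\theta[0]\psi,\psi'\rangle$.

A field $w\in\cH$ equals $\nabla_\theta u$ for some $u\in u_0+V$ if and only if
$(I-\Pi)w=E\psi$. This $u$ solves the problem with bottom $b$ if and only if
$\Pi(I+Q)w=0$. These two conditions are the components in $\ker\Pi$ and $\Ran\Pi$
of the single equation
\[
  (I+\Pi Q)w=E\psi,
\]
which has a unique solution. In \eqref{weak}, take for $v$ the flat solution with
trace $\psi'$. Since $w-E\psi\in\Ran\Pi$ is orthogonal to $E\psi'$,
\[
  \langle G_\theta[b]\psi,\psi'\rangle=((I+Q)w,E\psi')
  =\langle G_\theta[0]\psi,\psi'\rangle+(Qw,E\psi').
\]
Hence $M=E^*KE$, where $K=Q(I+\Pi Q)^{-1}=(I+Q\Pi)^{-1}Q$. These two expressions
for $K$ show that $K=K^*$ and $K=\mathbf 1_LK\mathbf 1_L$. We conclude that
\begin{equation}\label{formula}
  M=F^*Q(I+\Pi Q)^{-1}F,\qquad F=\mathbf 1_LE .
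\end{equation}

\medskip
\emph{Smoothing and analyticity.} For $|\operatorname{Im}\theta|\le\pi/(4h)$,
formula \eqref{E} gives
\[
  \|Fe_j\|_\cH\le C|j+\theta|\,e^{-(h-\ell)|j+\operatorname{Re}\theta|}.
\]
The series $F=\sum_j(\cdot,e_j)Fe_j$ thus converges, locally uniformly in
$\theta$, in the norm of operators from $H^{-r}(\T)$ to $\cH$, for every $r$. So
$F$ is analytic in $\theta$ with values in this space. The operator
$\nabla_\theta$ is affine in $\theta$, and the entries of $Q$ are rational in $b$
and $b'$, with denominator $J$ bounded away from zero. Products and inverses of
analytic families are analytic, and so are adjoints, which extend as
$F(\bar\theta)^*$ and $\nabla_{\bar\theta}^*$. By \eqref{formula}, $M$ is bounded
and Hermitian, and (i) holds.

\medskip
\emph{The linear term.} For small $b$ take $\ell=h/2$. Then $F:L^2(\T)\to\cH$ is
bounded uniformly in $\theta\in\R$, $\|\Pi\|=1$, and in the supremum norm
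\[
  Q=Q_1+\BigOh{|b|_{C^1}^2},\qquad
  Q_1=\begin{pmatrix}\chi'b&-\chi b'\\ -\chi b'&-\chi'b\end{pmatrix}.
\]
The Neumann series for $(I+\Pi Q)^{-1}$ gives both estimates in (ii), with
$M_1=F^*Q_1F$. To compute this operator, put $p=m-j$ and insert \eqref{E}. The
addition formulas for $\cosh$ and $\sinh$, together with $(b')_p=ip\,b_p$, give
\begin{align*}
  (Q_1Ee_j,Ee_m)
  &=s(j+\theta)s(m+\theta)\int_{\Omega_0}e^{-ipx}
    \bigl(\chi'b\cosh p(z+h)-i\chi b'\sinh p(z+h)\bigr)\\
  &=s(j+\theta)s(m+\theta)\,b_p\int_{-h}^0
    \partial_z\bigl(\chi\cosh p(z+h)\bigr)\,dz .
\end{align*}
The last integral equals $-1$, which proves \eqref{M1}. \qed

\begin{thebibliography}{99}

\bibitem{BP12}
D.~Borisov and K.~Pankrashkin,
\emph{Gap opening and split band edges in waveguides coupled by a periodic system
of small windows}, arXiv:1203.0201.

\bibitem{BDL11}
S.~Bravyi, D.~DiVincenzo and D.~Loss,
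\emph{Schrieffer--Wolff transformation for quantum many-body systems},
Ann. Physics \textbf{326} (2011), 2793--2826.

\bibitem{CMW26}
M.~Cassier, G.~W.~Milton and A.~Welters,
\emph{Broadband quasistatic passive cloaking: bounds and limitations in the
near-field regime}, arXiv:2601.02169.

\bibitem{CNR13}
V.~Chiad\`o Piat, S.~A.~Nazarov and K.~Ruotsalainen,
\emph{Spectral gaps for water waves above a corrugated bottom},
Proc. R. Soc. A \textbf{469} (2013), 20120545.

\bibitem{CGLS18}
W.~Craig, M.~Gazeau, C.~Lacave and C.~Sulem,
\emph{Bloch theory and spectral gaps for linearized water waves},
SIAM J. Math. Anal. \textbf{50} (2018), 5477--5501. Statements are numbered as in
arXiv:1706.07417.

\bibitem{CGNS05}
W.~Craig, P.~Guyenne, D.~P.~Nicholls and C.~Sulem,
\emph{Hamiltonian long-wave expansions for water waves over a rough bottom},
Proc. R. Soc. A \textbf{461} (2005), 839--873.

\bibitem{CS93}
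W.~Craig and C.~Sulem,
\emph{Numerical simulation of gravity waves},
J. Comput. Phys. \textbf{108} (1993), 73--83.

\bibitem{D58}
C.~Davis,
\emph{Separation of two linear subspaces},
Acta Sci. Math. (Szeged) \textbf{19} (1958), 172--187.

\bibitem{K66}
T.~Kato,
\emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{LMS25}
C.~Lacave, M.~M\'enard and C.~Sulem,
\emph{Bloch--Floquet band gaps for water waves over a periodic bottom},
EMS Surv. Math. Sci. (2025), doi:10.4171/EMSS/93; arXiv:2403.00114.

\bibitem{L13}
D.~Lannes,
\emph{The Water Waves Problem: Mathematical Analysis and Asymptotics},
American Mathematical Society, 2013.

\bibitem{M02}
G.~W.~Milton,
\emph{The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{RS78}
M.~Reed and B.~Simon,
\emph{Methods of Modern Mathematical Physics IV: Analysis of Operators},
Academic Press, 1978.

\bibitem{S76}
B.~Simon,
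\emph{On the genericity of nonvanishing instability intervals in Hill's
equation}, Ann. Inst. H. Poincar\'e Sect. A \textbf{24} (1976), 91--93.

\bibitem{YH12}
J.~Yu and L.~N.~Howard,
\emph{Exact Floquet theory for waves over arbitrary periodic topographies},
J. Fluid Mech. \textbf{712} (2012), 451--470.

\bibitem{Z68}
V.~E.~Zakharov,
\emph{Stability of periodic waves of finite amplitude on the surface of a deep
fluid}, J. Appl. Mech. Tech. Phys. \textbf{9} (1968), 190--194.

\end{thebibliography}

\end{document}
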